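\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[The exact sequence of a graph of Lie algebras]{The exact sequence of a graph of Lie algebras: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B55, 20J05}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kochloukova and Mart\'inez-P\'erez that attaches a short exact sequence of induced modules to a graph of Lie algebras. The proof treats all the edges at once and uses only the presentation of the fundamental Lie algebra. We deduce the Mayer-Vietoris sequences with no further input than the Poincar\'e-Birkhoff-Witt theorem, and we show by examples how the hypotheses of the theorem must be understood.
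\end{abstract}

\maketitle

\section{Introduction}

The fundamental group of a graph of groups acts on a tree, and the augmented chain complex of that tree is the source of the Mayer-Vietoris sequences in group cohomology. For Lie algebras over a field $k$ there is no such tree, although there are amalgamated products \cite[Chapter 4]{BK} and HNN extensions \cite{LS}, \cite{Wa}. Kochloukova and Mart\'inez-P\'erez combined these two constructions into the fundamental Lie algebra of a graph of Lie algebras and found that the chain complex still has an analogue \cite[Theorem A]{KM}. In Section \ref{main} we give a new proof of their result.

\begin{theorema}
If $L$ is the fundamental Lie algebra of a graph of Lie algebras over a connected graph $\Gamma$, then there is an exact sequence of right $U(L)$-modules
$$0\to\bigoplus_{e\in E(\Gamma)}k\otimes_{U(L_e)}U(L)\to\bigoplus_{v\in V(\Gamma)}k\otimes_{U(L_v)}U(L)\to k\to0.$$
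\end{theorema}

We write $U(L)$ for the universal enveloping algebra; the other definitions are recalled in Subsection \ref{defs}. The graph is finite in \cite{KM}, but here it need not be.

The proof in \cite{KM} has three parts. For amalgamated products it quotes an exact sequence due to Feldman. For HNN extensions it computes with the relation module of a free presentation. The general case is then reached by two inductions, which depend on the embedding theorems of \cite{BK} and \cite{Wa} and on the Poincar\'e-Birkhoff-Witt theorem. The same argument for HNN extensions has since been adapted to graded restricted Lie algebras by Blumer \cite{Bl}.

Our proof needs none of these ingredients. The only real issue is the injectivity of the first map. We enlarge the left-hand module by one dimension and read off from the presentation an action of $L$ on the enlarged space. The inclusion into the enlarged module visibly factors through the first map, which is therefore injective.

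The idea behind this is due to Dicks. For groups, one can invert the boundary map of the standard graph on the left by means of a derivation prescribed on generators, see \cite[Chapter I, \S7]{DD}. Our enlarged module is a Lie algebra form of that derivation. The closest result for algebras is Dicks' exact sequence of bimodules for a tree of rings \cite[Theorem 2]{D1}, which implies Theorem A when $\Gamma$ is a tree. His sequence for HNN extensions of rings \cite{D2} concerns conjugation by a unit rather than derivations. We do not use these results.

Two points about the statement should be made explicit. First, \cite{KM} does not ask that $\Gamma$ be connected. For disconnected graphs the statement needs a correction, namely an additional free summand, and we prove the corrected form in Remark \ref{forest}. Second, each edge $e$ outside the maximal tree carries a derivation $L_e\to L_{\tau(e)}$. We use this word as it is defined in \cite[Subsection 2.2]{KM}, where the domain of a derivation is a subalgebra of its codomain. If one asks only for the Leibniz rule, the theorem is false. In Section \ref{example} we prove what remains true under that looser reading and give a counterexample.

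Modules are right modules unless we say otherwise.

\section{The exact sequence of a graph of Lie algebras}\label{main}

We use two facts that are immediate from the definitions. To make a vector space into a module for a Lie algebra given by a presentation, it is enough to assign to the generators linear operators that satisfy the relations. And for a homomorphism of Lie algebras $S\to L$, injective or not, we have
$$k\otimes_{U(S)}U(L)=U(L)/SU(L),$$
so a homomorphism from this module to a $U(L)$-module $N$ amounts to the choice of an element of $N$ killed by $S$, the image of $1\otimes1$.

\subsection{Graphs of Lie algebras and the fundamental Lie algebra}\label{defs}

We follow \cite[Subsection 2.3]{KM}. Let $\Gamma$ be a connected oriented graph, in which the edge $e$ goes from $\sigma(e)$ to $\tau(e)$, and fix a maximal tree $T$. For an edge $e$ we abbreviate $e\in E(T)$ to $e\in T$. A {\it graph of Lie algebras} $\Delta$ over $\Gamma$ consists of Lie algebras $L_v$ and $L_e$ for $v\in V(\Gamma)$ and $e\in E(\Gamma)$, together with
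\begin{itemize}
\item a monomorphism $\sigma_e:L_e\to L_{\sigma(e)}$ for every edge $e$,
\item a monomorphism $\tau_e:L_e\to L_{\tau(e)}$ for every $e\in T$,
\item a derivation $d_e:L_e\to L_{\tau(e)}$ for every $e\notin T$.
\end{itemize}
Its {\it fundamental Lie algebra} $L=L_\Delta$ is defined in two stages:
\begin{align*}
L_T&=\langle L_v\ (v\in V(\Gamma))\mid\sigma_e(a)=\tau_e(a)\text{ for }e\in T,\ a\in L_e\rangle,\\
L&=\langle L_T,\ t_e\ (e\notin T)\mid[t_e,\sigma_e(a)]=d_e(a)\text{ for }e\notin T,\ a\in L_e\rangle.
\end{align*}
A derivation is a linear map from a subalgebra of a Lie algebra to that Lie algebra which obeys the Leibniz rule. Thus the requirement on the linear map $d_e$ is that, on taking images in $L_T$,
\begin{itemize}
\item[(D1)] $\sigma_e(L_e)\subseteq L_{\tau(e)}$,
\item[(D2)] $d_e([a,b])=[\sigma_e(a),d_e(b)]+[d_e(a),\sigma_e(b)]$ for $a,b\in L_e$.
\end{itemize}
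For a loop (D1) is automatic. By (D1), if $e\notin T$ and $m$ is an element of an $L_T$-module, then
\begin{equation}\label{kill}
mL_{\tau(e)}=0\quad\text{implies}\quad m\sigma_e(a)=md_e(a)=0\text{ for all }a\in L_e.
\end{equation}

\subsection{The associated short exact sequence}\label{proof}

Put $R=U(L)$, and let $x_v\in k\otimes_{U(L_v)}R$ and $y_e\in k\otimes_{U(L_e)}R$ be the generators $1\otimes1$, where $L_e$ maps to $L$ through $\sigma_e$. Set
$$C_0=\bigoplus_{v\in V(\Gamma)}x_vR,\qquad C_1=\bigoplus_{e\in E(\Gamma)}y_eR.$$
Define homomorphisms $\alpha:C_1\to C_0$ and $\beta:C_0\to k$, with $k$ the trivial module, by
$$\alpha(y_e)=\begin{cases}x_{\tau(e)}-x_{\sigma(e)}&\text{if }e\in T,\\ x_{\tau(e)}t_e&\text{if }e\notin T,\end{cases}\qquad\qquad\beta(x_v)=1.$$
For $\alpha$ to be well defined, $L_e$ has to kill the proposed image of $y_e$. If $e\in T$ it kills both $x_{\sigma(e)}$ and $x_{\tau(e)}$. If $e\notin T$ we use $t_e\sigma_e(a)=\sigma_e(a)t_e+d_e(a)$ and (\ref{kill}).

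The next result is Theorem A with the maps made explicit.

\begin{theorem}\label{exact}
The sequence $0\to C_1\xrightarrow{\ \alpha\ }C_0\xrightarrow{\ \beta\ }k\to0$ is exact.
\end{theorem}

\begin{proof}
Clearly $\beta\alpha=0$. As $T$ is connected, all the $x_v$ have the same image $x$ in $\coker\alpha$. This element generates $\coker\alpha$ and is killed by every $L_v$ and every $t_e$, so $\coker\alpha=kx$. The map induced by $\beta$ sends $x$ to $1$, hence is an isomorphism $\coker\alpha\to k$.

It remains to show that $\alpha$ is injective. Consider the vector space $M=C_1\oplus kz$, where $z$ is a new symbol. As $T$ is a tree, there are elements $z_v\in z+C_1$, one for each vertex, with
\begin{equation}\label{tree}
z_{\tau(e)}-z_{\sigma(e)}=y_e\qquad\text{for }e\in T.
\end{equation}
Indeed, fix a base vertex and let $z_v-z$ be the signed sum of the $y_e$ along the path in $T$ from the base vertex to $v$. Note that $M=C_1\oplus kz_v$ for every $v$.

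We extend the action of $L$ from $C_1$ to $M$. Let $L_v$ act on $M$ as on the direct sum of $C_1$ and the trivial module $kz_v$. For $e\in T$ and $a\in L_e$, the operators $\sigma_e(a)$ and $\tau_e(a)$ agree on $C_1$ and both kill $z_{\tau(e)}=z_{\sigma(e)}+y_e$. So they are equal, and $M$ is an $L_T$-module. Next extend the operators $t_e$ from $C_1$ to $M$ by
\begin{equation}\label{stable}
z_{\tau(e)}t_e=y_e\qquad\text{for }e\notin T.
\end{equation}
The relation $t_e\sigma_e(a)-\sigma_e(a)t_e=d_e(a)$ holds on $C_1$. Each of its three terms kills $z_{\tau(e)}$, the first because $y_e\sigma_e(a)=0$ and the other two by (\ref{kill}). So it holds on $M$, and $M$ is an $R$-module with $C_1$ as a submodule.

Since $L_v$ kills $z_v$, there is a homomorphism $\varphi:C_0\to M$ with $\varphi(x_v)=z_v$ for all $v$. By (\ref{tree}) and (\ref{stable}) we have $\varphi\alpha(y_e)=y_e$ for every edge $e$. Hence $\varphi\alpha$ is the inclusion of $C_1$ in $M$, and $\alpha$ is injective.
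\end{proof}

\begin{remark}
We have used neither (D2) nor the injectivity of $\sigma_e$ and $\tau_e$, and $k$ could be any commutative ring.
\end{remark}

\begin{remark}\label{forest}
Suppose that $\Gamma$ has $c$ components, where $1<c<\infty$, and that $T$ is a maximal forest. Turn $T$ into a tree by adding $c-1$ edges with zero edge algebras. This does not change $L$, so Theorem \ref{exact} gives an exact sequence
$$0\to C_1\oplus R^{c-1}\to C_0\to k\to0.$$
The new summand cannot be omitted: for two isolated vertices with zero vertex algebras we have $C_1=0$ and $C_0=k^2$.
\end{remark}

\subsection{An application: Mayer-Vietoris sequences}

The proof of Theorem A is complete, and it did not require the vertex algebras to embed in $L$. That fact \cite[Lemma 2.3]{KM} is needed to pass to homology, so we include a proof which avoids the embedding theorems of \cite{BK}, \cite{LS} and \cite{Wa}. It is a linear version of the permutational method for amalgams of groups \cite{Ne}. We use the following consequences of the Poincar\'e-Birkhoff-Witt theorem \cite[Section 7.3]{We}: a Lie algebra $B$ over a field embeds in $U(B)$, and for every subalgebra $A\leq B$ the algebra $U(B)$ is free as a left and as a right $U(A)$-module.

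\begin{lemma}\label{embed}
The maps $L_v\to L$, and hence the maps $L_e\to L$, are injective.
\end{lemma}

\begin{proof}
Choose an infinite cardinal $\kappa$ with $\kappa\geq\dim U(L_v)$ for all $v$, and a vector space $N$ of dimension $\kappa$. Call an action of a Lie algebra $A$ on $N$ {\it regular} if it makes $N$ a free $U(A)$-module of rank $\kappa$. Each $L_v$ has a regular action, and its restriction to any subalgebra $A$ is regular. Any two regular actions of $A$ are conjugate by a linear automorphism of $N$, so every regular action of $A$ extends to a regular action of $L_v$. Moving outwards along $T$ from a base vertex, we can therefore choose regular actions of all the $L_v$ that agree on $L_e$ for each $e\in T$. This makes $N$ an $L_T$-module.

Let $e\notin T$. By (D2), the formula
$$(m,n)a=\big(m\sigma_e(a),\ n\sigma_e(a)-md_e(a)\big)$$
defines an action of $L_e$ on $N\oplus N$. The first projection is an epimorphism onto the free $U(L_e)$-module $N$, so it has a $U(L_e)$-linear section, which we write as $m\mapsto(m,mt_e)$. Its linearity says that $\sigma_e(a)t_e=t_e\sigma_e(a)-d_e(a)$ as operators on $N$. Thus $N$ is an $L$-module on which every $L_v$ acts faithfully.
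\end{proof}

We recover \cite[Corollary 2.7]{KM}.

\begin{corollary}
For a left $U(L)$-module $A$ and a right $U(L)$-module $B$ there are long exact sequences
$$\cdots\to\bigoplus_e\Ho_i(L_e,A)\to\bigoplus_v\Ho_i(L_v,A)\to\Ho_i(L,A)\to\bigoplus_e\Ho_{i-1}(L_e,A)\to\cdots$$
$$\cdots\to\Ho^i(L,B)\to\prod_v\Ho^i(L_v,B)\to\prod_e\Ho^i(L_e,B)\to\Ho^{i+1}(L,B)\to\cdots$$
\end{corollary}

\begin{proof}
Let $S$ be a vertex or edge algebra. By Lemma \ref{embed}, $R$ is free over $U(S)$, so $-\otimes_{U(S)}R$ takes a free resolution of $k$ to a free resolution of $k\otimes_{U(S)}R$. Hence
$$\Tor_i^R(k\otimes_{U(S)}R,A)\cong\Ho_i(S,A),\qquad\Ext_R^i(k\otimes_{U(S)}R,B)\cong\Ho^i(S,B).$$
Now take the long exact sequences of $\Tor$ and $\Ext$ given by Theorem \ref{exact}.
\end{proof}

\section{An example}\label{example}

In this section we drop (D1) and ask only that the linear maps $d_e:L_e\to L_{\tau(e)}$ satisfy (D2). Then $L$, $C_0$, $C_1$ and $\beta$ are still defined. We first describe $\ker\beta$ in this generality.

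\begin{proposition}\label{extension}
There is an exact sequence of $R$-modules
$$0\to\bigoplus_{e\in T}y_eR\to\ker\beta\to\bigoplus_{e\notin T}y_eR\to0.$$
It splits if and only if, for every $e\notin T$, the element $1\otimes t_e$ has a preimage killed by $L_e$ under the map $\pi:C_0\to k\otimes_{U(L_T)}R$ given by $\pi(x_v)=1\otimes1$. In that case $\ker\beta\cong C_1$, so the conclusion of Theorem A holds.
\end{proposition}

\begin{proof}
Restricting $\Delta$ to $T$ gives a graph of Lie algebras with fundamental Lie algebra $L_T$, and by Lemma \ref{embed} the $L_v$ embed in $L_T$. So we may form a graph of Lie algebras $\Delta'$ with a single vertex, carrying $L_T$, and a loop with data $L_e,\sigma_e,d_e$ for each $e\notin T$. It satisfies (D1) and (D2), and $L_{\Delta'}=L$. By Lemma \ref{embed} for $\Delta'$, the algebra $R$ is free over $U(L_T)$. Applying $-\otimes_{U(L_T)}R$ to the sequence of Theorem \ref{exact} for $T$, we see that $\pi$ is onto with kernel $\bigoplus_{e\in T}y_eR$.

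Let $\beta':k\otimes_{U(L_T)}R\to k$ be the augmentation. As $\beta=\beta'\pi$, we get an exact sequence $0\to\ker\pi\to\ker\beta\to\ker\beta'\to0$. By Theorem \ref{exact} for $\Delta'$, the rule $y_e\mapsto1\otimes t_e$ identifies $\bigoplus_{e\notin T}y_eR$ with $\ker\beta'$. A splitting is then the same as a choice of preimages as in the statement.
\end{proof}

Such preimages are what is needed to glue the two sequences in Case 2 of the proof of \cite[Theorem 2.4]{KM}. Under (D1) one can take $x_{\tau(e)}t_e$. Without (D1) they need not exist, and no other choice of maps repairs the statement.

To see this, let $\Gamma$ be a triangle with vertices $u,v,w$. Let $e$ be the edge from $u$ to $v$ and let $T$ consist of the other two edges. Put the zero Lie algebra on $w$ and on the edges of $T$, and set
$$L_u=L_e=ka,\qquad L_v=kb,\qquad\sigma_e(a)=a,\qquad d_e(a)=b.$$
Condition (D2) holds because $L_e$ is one dimensional. The Lie algebra $L=\langle a,b,t\mid[t,a]=b\rangle$ is free on $a,t$, so $R$ is the free associative algebra on $a,t$ and $b=ta-at$. We have
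$$C_1=y_eR\oplus R^2,\qquad C_0=x_uR\oplus N,\qquad\text{where }x_uR=R/aR,\quad N=R/bR\oplus R.$$

\begin{lemma}
In this example there is no exact sequence of $R$-modules $0\to C_1\to C_0\to k\to0$.
\end{lemma}

\begin{proof}
The words in $a,t$ that do not begin with $a$ give a basis of $R/aR$. The words that do not begin with $at$ give a basis of $R/bR$, since $bR$ is spanned by the differences $ta\mu-at\mu$ with $\mu$ a word. Together with the basis of $R$ formed by all words, these make up a basis of $C_0$. Right multiplication by $a$ kills $x_u$ and maps the other basis elements to distinct basis elements. So the elements of $C_0$ killed by $a$ are the scalar multiples of $x_u$.

Suppose that there is an exact sequence as in the statement. Then $y_e$ is sent to a non-zero scalar multiple of $x_u$. Factoring out $y_eR$ and $x_uR$, we get an epimorphism $N\to k$ whose kernel $K$ is generated by two elements $g_1,g_2$.

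Let $I$ be the augmentation ideal of $R$, so that $NI\subseteq K$. As $b\in I^2$, we have $N/NI\cong k^2$ and $N/NI^2\cong(R/I^2)^2$, where $\dim R/I^2=3$. Hence
$$\dim K/NI=1,\qquad\dim K/NI^2=5.$$
By the first equality we may assume, after a linear change of generators, that $g_2\in NI$. Then the images of $g_1R$ and $g_2R$ in $K/NI^2$ have dimensions at most $3$ and $1$. This contradicts the second equality.
\end{proof}

\end{document}
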